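\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{prob}[thm]{PROBLEM}

\newcommand{\G}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\mF}{\mathbb F}
\newcommand{\mK}{\mathbb K}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title{Renormalizable groups with solvable discriminant}
\author{Claude}
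\date{Autonomous unpublished manuscript}

\begin{abstract}
A renormalization of a finitely generated group $\G$ is a proper self-embedding of finite index. Hurder, Lukina and van Limbeek proved that if the discriminant of the associated Cantor action is finite, then $\G$ acts through a virtually nilpotent group. We extend this to a structure theorem for all virtually solvable discriminants of finite rank, and for all renormalizations of finitely presented solvable groups. It follows that a strongly scale-invariant group is virtually nilpotent if and only if its discriminant is, and that every finitely presented solvable strongly scale-invariant group is virtually nilpotent. We also show that for groups of type $FP$ the discriminant always has finite rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A \emph{renormalization} of a finitely generated group $\G$ is an injective endomorphism $\vp$ whose image is a proper subgroup of finite index. Set
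$$\G_\ell=\vp^\ell(\G),\qquad K_\vp=\bigcap_{\ell>0}\G_\ell ,$$
and let $C_\vp$ be the normal core of $K_\vp$. The group $\G$ is \emph{strongly scale-invariant} if $K_\vp$ is finite for some $\vp$. Nekrashevych and Pete \cite[Question~1.1]{NP} asked whether such a group is virtually nilpotent. This was confirmed by van Limbeek \cite{vL} when the $\G_\ell$ are normal, by Der\'e \cite{Dere} for virtually polycyclic groups (see also \cite{Wardell}), and by Der\'e and Pengitore \cite{DP} for virtually solvable groups of finite abelian ranks.

Hurder, Lukina and van Limbeek \cite{HLvL} approached the question through the action of $\G$ on the Cantor set $X_\vp=\varprojlim \G/\G_\ell$, whose kernel is $C_\vp$. The closure of $\G/C_\vp$ in ${\rm Homeo}(X_\vp)$ is a profinite group $\widehat\G_\vp$, and the stabilizer $\cD_\vp\subset\widehat\G_\vp$ of the base point is the \emph{discriminant}. Their main theorem states that $\G/C_\vp$ is virtually nilpotent if $\cD_\vp$ is finite. They point out that this condition is not necessary, even for the Heisenberg group.

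In this work we allow the discriminant to be infinite. Recall that a profinite group has \emph{finite rank} if its closed subgroups are topologically generated by boundedly many elements.

\begin{thm}\label{thm-main}
Let $\vp$ be a renormalization of a finitely generated group $\G$, such that $\cD_\vp$ is virtually solvable. Assume one of the following:
\begin{enumerate}
\item $\cD_\vp$ has finite rank;
\item $\G$ is finitely presented and has no non-abelian free subgroup.
\end{enumerate}
Then $\G/C_\vp$ has a nilpotent normal subgroup $L$ such that $L\cdot (K_\vp/C_\vp)$ has finite index in $\G/C_\vp$.
\end{thm}

As $K_\vp/C_\vp\subset\cD_\vp$, the case of finite $\cD_\vp$ is \cite[Theorem~1.1(2)]{HLvL}. For strongly scale-invariant groups, the sufficient condition of \cite[Theorem~1.5]{HLvL} becomes a necessary and sufficient one.

\begin{thm}\label{thm-criterion}
Let $\vp$ be a renormalization of a finitely generated group $\G$, with $K_\vp$ finite. The following are equivalent:
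\begin{enumerate}
\item $\G$ is virtually nilpotent;
\item $\cD_\vp$ is virtually nilpotent;
\item $\cD_\vp$ is virtually solvable of finite rank.
\end{enumerate}
\end{thm}

The second case of Theorem~\ref{thm-main} answers the question of Nekrashevych and Pete for finitely presented solvable groups, with no assumption on rank, torsion or derived length.

\begin{thm}\label{thm-fp}
A finitely presented, virtually solvable, strongly scale-invariant group is virtually nilpotent.
\end{thm}

Our last result applies to the fundamental groups of finite aspherical complexes. A group has \emph{type $FP$} if the trivial module $\mZ$ has a finite resolution by finitely generated projective modules.

\begin{thm}\label{thm-FP}
Let $\vp$ be a renormalization of a group $\G$ of type $FP$. Then $\widehat\G_\vp$ embeds in a finite product of groups $\GL_n(\mQ_p)$, so $\cD_\vp$ has finite rank. If $K_\vp$ is finite, then $\G$ is virtually nilpotent or contains a non-abelian free group.
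\end{thm}

The hypotheses of Theorem~\ref{thm-main} cannot be omitted. Section~\ref{subsec-metabelian} describes a solvable group with $K_\vp$ trivial and $\cD_\vp$ metabelian which is not virtually nilpotent. So finite rank is needed in Theorem~\ref{thm-criterion}, and finite presentation in Theorem~\ref{thm-fp}. Section~\ref{subsec-rips} shows that Theorem~\ref{thm-main} fails for non-solvable discriminants of finite rank. We have not been able to decide whether solvability is needed in Theorems~\ref{thm-criterion} and \ref{thm-fp}; see Section~\ref{sec-problems}.

Our starting point is the decomposition $\widehat\G_\vp=N\rtimes\cD_\vp$ of \cite{HLvL}, recalled in Section~\ref{sec-model}. We filter the locally compact hull of $N$ by additive groups of local fields, on which $\G$ and $\vp$ act by scalars. Section~\ref{sec-weights} shows that $K_\vp$ is large if these scalars lie in global fields, and proves that they do in characteristic zero. Most of the work is in characteristic $p$, where the action need not be linear. Sections~\ref{sec-semilinear} and \ref{sec-flags} construct the filtration in that case, and Section~\ref{sec-charp} shows that its scalars are global. Section~\ref{sec-proofs} completes the proofs of Theorems~\ref{thm-main}--\ref{thm-fp}, and Section~\ref{sec-FP} proves Theorem~\ref{thm-FP}.

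\section{The locally compact model}\label{sec-model}

In this section we recall the structure theory that we use, and fix notation. Write $G=\widehat\G_\vp$ and $D=\cD_\vp$. Local fields are non-archimedean, and $\fm$ denotes the maximal ideal of the valuation ring.

\subsection{The contraction group}
The following result builds on the work of Reid \cite{Reid}.

\begin{thm}\cite[Section~5]{HLvL}\label{thm-HLvL}
The map $\vp$ induces a continuous injective endomorphism of $G$, and $\vp^\ell(G)$ is the stabilizer of the base point of $\G/\G_\ell$. Moreover $G=N\rtimes D$, where $N$ is pronilpotent, $\vp|N$ is an open contracting embedding, and $\vp|D$ is an automorphism.
\end{thm}

Thus $\vp$ induces a renormalization of $\G/C_\vp$ with the same group $G$. Until the end of Section~\ref{sec-charp} we replace $\G$ by $\G/C_\vp$. Then $\G$ is dense in $G$, and $K=K_\vp$ equals $\G\cap D$.

Let $\cG$ be the ascending HNN extension of $G$ along $\vp$, with $G$ open, and with stable letter $s$, so that $sgs^{-1}=\vp(g)$. Then
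$$\cG=\cN\rtimes T,\qquad \cN=\bigcup_{n\geq 0}s^{-n}Ns^n,\qquad T=D\rtimes\langle s\rangle .$$
Let $H=\langle\G,s\rangle$, a dense subgroup of $\cG$. Conjugation by $s$ is a contracting automorphism of the locally pronilpotent group $\cN$. Results of Wang \cite[Theorem~3.5]{Wang} and of Gl\"ockner and Willis \cite[Theorem~B]{GW1}, \cite[Theorem~A, Remark~4.8]{GW2} then give:

\begin{thm}\label{thm-GW}
The group $\cN$ is nilpotent, and is a finite direct product of closed $T$-invariant subgroups. Each factor is either the group of $\mQ_p$-points of a unipotent algebraic group, or a $p$-group of finite exponent, for some prime $p$.
\end{thm}

\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item $D$ acts faithfully on $\cN$, and $H\cap T=K\rtimes\langle s\rangle$.
\item In any homomorphic image of $\cG$, if $s$ normalizes a subgroup $P$, then $s(\G\cap P)s^{-1}$ has finite index in $\G\cap P$.
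\item The closure of $[H,H]$ contains $\cN$.
\end{enumerate}
\end{lemma}
\proof
The centralizer of $N$ in $D$ acts trivially on $X_\vp=G/D$, so it is trivial. An element of $H\cap G$ has the form $s^{-n}\gamma s^n$ with $\gamma\in\G\cap\vp^n(G)=\G_n$. So $H\cap G=\G$, which gives (1). For (2), note that $s(\G\cap P)s^{-1}=s\G s^{-1}\cap P$. For (3), note that $x\cdot s^nx^{-1}s^{-n}\to x$ for $x\in\cN$.
\endproof

We use two reductions. To \emph{shrink} the model is to replace $s$ by a positive power, $D$ by an open characteristic subgroup $D'$, and $\G$ by its normal subgroup $\G\cap ND'$. This preserves $\cN$ and Lemma~\ref{lem-basic}. As $D\cong G/N$ is topologically finitely generated, $D'$ can be chosen arbitrarily small.

To pass to a \emph{quotient} is to divide $\cN$ by a closed normal subgroup of $\cG$, and possibly $D$ by the kernel of its action on the result. We keep the same letters for the images. In a quotient, $\G$ is still finitely generated and dense in $ND$, and parts (2) and (3) of Lemma~\ref{lem-basic} still hold.

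\subsection{Tame groups}
Call a module over a finitely generated free abelian group $\Lambda$ \emph{tame} if, for each nonzero $\chi\colon\Lambda\to\mZ$, it is finitely generated over the monoid ring of $\{\chi\geq0\}$ or of $\{\chi\leq 0\}$. Call a finitely generated group \emph{tame} if $P/[P,P]$ is a tame $\G'/P$-module whenever $\G'$ is a subgroup of finite index and $\G'/P$ is free abelian. This property passes to quotients and to subgroups of finite index.

Bieri and Strebel \cite{BS} proved that finitely presented groups without non-abelian free subgroups are tame. So both cases of Theorem~\ref{thm-main} imply the following condition, which is preserved by the two reductions:
\begin{equation}\tag{$*$}
D \text{ is virtually solvable, and either } D \text{ has finite rank or } \G \text{ is tame.}
\end{equation}

\section{Global weights}\label{sec-weights}

In this section we reduce Theorem~\ref{thm-main} to an algebraicity statement, and prove that statement in the linear case.

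\begin{defn}
A \emph{flag} is a series $\cN=\cN_0\supset\dots\supset\cN_r=1$ of closed normal subgroups of $\cG$, such that each $\cN_i/\cN_{i+1}$ is the additive group of a local field $E_i$, on which $\cG$ acts through a character $\xi_i\colon\cG/\cN\to E_i^\times$. The $\xi_i$ are the \emph{weights}. A weight is \emph{global} if $\xi_i(H)$ generates a global field.
\end{defn}

Note that $|\xi_i|=1$ on $G$, while $|\xi_i(s)|<1$.

\begin{prop}\label{prop-supplement}
If $\cN$ has a flag with global weights, then $\G$ has a nilpotent normal subgroup $L$ such that $LK$ has finite index.
\end{prop}
\proof
Let $\xi=(\xi_0,\dots,\xi_{r-1})$, $D_1=D\cap\ker\xi$ and $L=\G\cap\ker\xi$. The group $D_1$ acts faithfully on $\cN$ and trivially on the factors of a normal series, so it is nilpotent. The flag is central in $\cN\rtimes D_1$. Hence this group, and its subgroup $L$, are nilpotent.

Set $H_i=H\cap\cN_iT$. This group acts on $E_i$ by affine maps $x\mapsto\xi_i(h)x+c(h)$, where $c(s)=0$, and the stabilizer of $0$ is $H_{i+1}$. Fix $h\in H_i$, and put $a=\xi_i(h)$, $b=\xi_i(s)$ and $R=\mZ[a^{\pm1},b^{\pm1}]\subset E_i$. The element $shs^{-1}h^{-1}$ is the translation by $(b-1)c(h)$. So the commutator subgroup of $\langle s,h\rangle$ realizes all translations in $(b-1)Rc(h)$.

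As $R$ is a finitely generated subring of a global field, the ring $R/(b-1)R$ is finite. Since $a$ is a unit, $1+a+\dots+a^{n-1}\in(b-1)R$ for some $n\geq1$. Then $c(h^n)\in(b-1)Rc(h)$, so $wh^n\in H_{i+1}$ for some $w\in[H_i,H_i]$.

Thus $\xi(H_i)/\xi(H_{i+1})$ is a finitely generated abelian torsion group, hence finite. By Lemma~\ref{lem-basic}(1), the group $\xi(H_r)=\xi(K)\times\langle\xi(s)\rangle$ therefore has finite index in $\xi(H)=\xi(\G)\times\langle\xi(s)\rangle$. So $LK$ has finite index in $\G$.
\endproof

The source of algebraicity is the following counting argument.

\begin{lemma}\label{lem-count}
Let $R_0\subset R$ be finitely generated subrings of the valuation ring of a local field, and let $b\in R_0$ satisfy $0<|b|<1$. If there is a nonzero $R_0$-submodule $M\subset R$ with $M/bM$ finite, then the fraction field of $R_0$ is a global field.
\end{lemma}
\proof
We must show that $\dim R_0=1$. Replace $R$ by its normalization, and let $v$ be the valuation of a height one prime containing $b$. Put $e=|M/bM|$, so that $|M/b^nM|=e^n$, and fix $0\neq m\in M$. As $e^nm\in b^nR$ for all $n$, the residue field of $v$ has positive characteristic. Its transcendence degree is $\dim R-1$. By Abhyankar's inequality, the restriction of $v$ to the fraction field of $R_0$ has a residue field of transcendence degree at least $\dim R_0-1$.

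Suppose $\dim R_0\geq2$. Choose $x,y\in bR_0$ with $v(x)=v(y)=w$, such that $x/y$ has transcendental residue. Consider the elements $m\sum_{i+j\leq n}\epsilon_{ij}x^iy^j$ of $M$, with $\epsilon_{ij}\in\{0,1\}$. The difference of two of these sums has valuation at most $v(m)+nw$, so they are distinct modulo $b^{v(m)+nw+1}M$. Thus $2^{n^2/2}\leq e^{v(m)+nw+1}$ for all $n$, which is false.
\endproof

\begin{prop}\label{prop-linear}
In a quotient of the model, let $E\subset\cN$ be the last nontrivial term of a flag, with weight $\xi$. Suppose that $\cG$ has a continuous upper triangular representation over a local field which is nontrivial on $E$. Then $\xi$ is global.
\end{prop}
\proof
We work with the images of our groups in this representation. As $G$ is compact, we may assume that it has integral entries. The entries of $\G$ then lie in a finitely generated subring of the valuation ring.

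Let $\G_u$ be the group of unipotent elements of $\G$, and $\bU$ its Zariski closure over an algebraic closure of the field. Then $s\bU s^{-1}\subset\bU$, so equality holds. Hence $\bU$ is normalized by $H$ and contains $[H,H]$. By Lemma~\ref{lem-basic}(3) it contains $\cN$.

Let $\bU_j$ be the Zariski closure of the $j$-th term of the lower central series of $\G_u$, or of the lower $p$-central series in characteristic $p$. These are the terms of the corresponding series of $\bU$, so $H$ normalizes them. Take $j$ maximal such that $\bU_j$ contains the image of $E$. The group $\bU_j/\bU_{j+1}$ embeds in a vector group, so its algebraic homomorphisms to $\mathbb G_a$ separate points. They form a locally finite representation of the abelian group $H/[H,H]$. So some generalized eigenvector, with character $\eta$ say, is nonzero on $E$.

Restricting its translates to $E$, we find a nonzero continuous additive function $u'$ on $E$ with $u'(\xi(h)x)=\eta(h)u'(x)$. It follows that $\xi(h)\mapsto\eta(h)$ extends to an isomorphism between the rings generated by $\xi(H)$ and $\eta(H)$, that $|\eta|=1$ on $\G$, and that $|\eta(s)|<1$.

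Now let $u\colon\bU_j/\bU_{j+1}\to\mathbb G_a$ be an eigenvector with character $\eta$, and put $M=u(\G\cap\bU_j)$. This is a module over $R_0=\mZ[\eta(\G),\eta(s)]$, and it is nonzero by Zariski density. By Lemma~\ref{lem-basic}(2), $M/\eta(s)M$ is finite. After scaling, $u$ is a polynomial in the matrix entries with integral coefficients in a finite extension field. So $M$ lies in a finitely generated subring of the valuation ring of that field, and Lemma~\ref{lem-count} applies.
\endproof

\begin{prop}\label{prop-char0}
Suppose that $D$ is virtually solvable, and that $\cN$ is the group of $\mQ_p$-points of a unipotent group. After shrinking, $\cN$ has a flag with global weights.
\end{prop}
\proof
Continuous automorphisms of $\cN$ are algebraic, and are given by automorphisms of its Lie algebra $\mathfrak n$. After shrinking, $T$ acts through a connected solvable algebraic group $\mathbf S$. Refine the lower central series of $\mathfrak n$ to a composition series of $T$-modules. By the Lie--Kolchin theorem $T$ acts on each factor through an abelian group, so the factor is a line over the field generated by $T$. Exponentiating gives a flag. Each group $(\cN/\cN_{i+1})\rtimes\mathbf S$ has a faithful triangular representation over a finite extension of $\mQ_p$, so Proposition~\ref{prop-linear} applies.
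\endproof

\section{Semilinear actions}\label{sec-semilinear}

In Sections~\ref{sec-semilinear}--\ref{sec-charp} we work in a quotient of the model in which $\cN$ is a $p$-group of finite exponent. Set
$$P_1=\cN,\qquad P_{j+1}=\overline{[P_j,\cN]P_j^p},\qquad \fg_j=P_j/P_{j+1}.$$
A \emph{layer} is a quotient $V$ of two closed $T$-invariant subgroups of some $\fg_j$. The group $N$ determines a compact open $D$-invariant subgroup $O\subset V$, with $sO\subset O$. As $s$ is a contraction, $V$ is a finite-dimensional vector space over $\mF_p((s))$, and $O$ is a lattice. The closed subgroups $W$ with $sW=W$ are the subspaces. Thus each $\fg_j$ has a finite series of \emph{irreducible} layers. In general, $D$ does not act linearly.

\begin{lemma}\label{lem-qa}
An element of $D$ which fixes an open subgroup of a layer $V$ pointwise acts trivially on $V$.
\end{lemma}
\proof
The kernels of the actions of $D$ on the groups $s^nO$, for $n\in\mZ$, form an increasing chain with isomorphic quotients. Finitely generated profinite groups are Hopfian, so these kernels coincide.
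\endproof

The goal of this section is the following result.

\begin{prop}\label{prop-abelian}
Assume $(*)$. Then $D$ acts on each irreducible layer through a virtually abelian group.
\end{prop}

The obstruction takes the following form. A \emph{twisted character} is a continuous homomorphism
$$T\to E^\times\rtimes\Aut(E),\qquad g\mapsto(c_g,\sigma_g),$$
defined after shrinking, where $E$ is a local field of characteristic $p$, such that $|c_s|<1$ and both of the groups $\sigma(D)$ and $B=\{c_g\mid g\in D,\ \sigma_g=1\}$ are infinite.

\begin{lemma}\label{lem-twisted}
Suppose that $D$ is virtually solvable, and that its image in $\Aut(V)$ is not virtually abelian for some irreducible layer $V$. Then there is a twisted character.
\end{lemma}
\proof
Replace $D$ by its image in $\Aut(V)$. Choose a solvable open characteristic subgroup acting trivially on $O/sO$. It acts trivially on every $s^nO/s^{n+1}O$, so it is a pro-$p$ group. Let $A$ be the last nontrivial term of its closed derived series. Let $\Omega$ be the image of $\mF_p[[A]]$ in ${\rm End}(O)$, and $I$ its maximal ideal.

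The subgroup $\overline{IO}$ is nonzero by Lemma~\ref{lem-qa}, and is mapped into itself by $D$ and $s$. By irreducibility it spans $V$, so it contains $s^kO$ for some $k$. As $s$ normalizes $A$, induction gives
\begin{equation}\label{eq-growth}
s^{kn}O\subset\overline{I^nO}\qquad\text{for all } n\geq 1.
\end{equation}
In particular $\overline{IO}/\overline{I^2O}$ is finite. By Nakayama's lemma, $\overline{IO}=x_1O+\dots+x_mO$ for some $x_i\in I$. So $O$, and hence $\Omega$, is a finitely generated module over $\mF_p[[x_1,\dots,x_m]]$. Thus $\Omega$ is Noetherian, and it has dimension one by \eqref{eq-growth}.

The annihilators of $O$ and $sO$ in $\mF_p[[A]]$ are nested and have isomorphic Noetherian quotients, so they are equal. Hence $\Omega$ acts on $V$ and is normalized by $T$. The nilradical of $\Omega$ kills a nonzero closed $T$-invariant subgroup, so it is zero. Therefore the total ring of fractions of $\Omega$ is a finite product of local fields $E_i$.

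The largest finite submodule of $O$ is permuted by the contraction $s$, so it is zero. Thus $O$ embeds in $V'=\bigoplus_i O\otimes_\Omega E_i$. As $O/sO$ is finite, $T$ acts on $V'$ by semilinear bijections, and $V$ embeds in $V'$. A subgroup of finite index in $T$ preserves each summand.

Suppose that an open subgroup of $D$ acts linearly on $V'$. By the Lie--Kolchin theorem, some open characteristic subgroup of $D$ has unipotent commutator subgroup. The fixed vectors of this commutator subgroup in $V$ form a nonzero closed $T$-invariant subgroup. So it acts trivially, contrary to hypothesis.

Hence $D$ induces an infinite group of automorphisms of some $E=E_i$. The action on the top exterior power of $O\otimes_\Omega E$ is then a twisted character. Indeed, $|c_s|<1$ as $s$ contracts $O$, and $B$ is infinite as $A$ acts by an infinite group of scalars.
\endproof

To exclude twisted characters we need three facts about local fields.

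\begin{lemma}\label{lem-dlog}
Let $\sigma$ be an automorphism of infinite order of $E=\mF_q((t))$, with $q$ a power of $p$.
\begin{enumerate}
\item Every element fixed by $\sigma$ lies in $\mF_q$.
\item A finitely generated $\sigma$-invariant $\mZ_p$-submodule $B\subset1+\fm$ has rank at most one.
\end{enumerate}
\end{lemma}
\proof
The field $E$ is finite over any closed subfield containing a non-constant element, which gives (1).

For (2), recall that $1+\fm\cong\mZ_p^{\mathbb N}$. So we may replace $B$ by its saturation, which has the same rank. Then $x\mapsto dx/x$ embeds $B/B^p$ in $E\,dt$, and a power of $\sigma$ fixes the finite image pointwise. By (1), the ratio of two nonzero forms in the image is a constant $c$. Both forms are fixed by the Cartier operator, so $c^{1/p}=c$, that is, $c\in\mF_p$.
\endproof

The second fact is the equivalence of categories given by the field of norms. It is due to Wintenberger \cite{Wi1,Wi2} for abelian $p$-adic Lie groups, and to Keating \cite{Keating} for arbitrary abelian pro-$p$ groups. We state the part that we use.

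\begin{thm}\label{thm-norms}
Let $E=\mF_q((t))$, and let $A$ be an infinite closed abelian pro-$p$ subgroup of $\Aut_{\mF_q}(E)$. Then $E$ is the field of norms of a totally ramified extension $F_\infty/F$ of a local field $F$, with Galois group $A$. In particular $E^\times=\varprojlim F'^\times$, where $F'$ runs over the finite subextensions and the bonding maps are the norms. The normalizer of $A$ in $\Aut_{\mF_q}(E)$ acts on $F_\infty$, preserving $F$, compatibly with these identifications.
\end{thm}

\begin{lemma}\label{lem-torsionfree}
If $A\cong\mZ_p^d$ with $d\geq2$ in Theorem~\ref{thm-norms}, then $1+\fm\subset E^\times$ is a torsion-free module over $\Omega=\mZ_p[[A]]$.
\end{lemma}
\proof
This is a standard computation in Iwasawa theory. By local class field theory and Shapiro's lemma, $1+\fm$ embeds in the Pontryagin dual of $H^1(F_\infty,\mQ_p/\mZ_p)=H^1(F,\Omega^\vee)$. For $0\neq f\in\Omega$, the cokernel of $f$ on this cohomology group embeds in $H^2(F,(\Omega/f)^\vee)$. We show that the latter vanishes.

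If $F$ has characteristic $p$, its $p$-cohomological dimension is one. Otherwise the group is dual to $H^0(F,(\Omega/f)(1))$. On this submodule of $\Omega/f$ the generators of $A$ act by scalars in $\mZ_p^\times$, so it is killed by an ideal of height at least $2$. The associated primes of $\Omega/f$ have height one, so the submodule is zero.
\endproof

\proof[Proof of Proposition~\ref{prop-abelian}]
By Lemma~\ref{lem-twisted}, it suffices to derive a contradiction from a twisted character. Choose one for which $\sigma(D)$ is solvable of least possible derived length. After shrinking, $T$ acts trivially on the residue field, $\sigma(D)$ is pro-$p$, and $B\subset1+\fm$.

Suppose $\sigma(D)$ is not abelian, and let $A$ be the last nontrivial term of its closed derived series. By minimality, $A$ and $\sigma(D)/A$ are both infinite. Apply Theorem~\ref{thm-norms} to $A$. There are arbitrarily small open subgroups $A'\subset A$ which are normal in $\sigma(T)$. Choose one such that $B$ has nontrivial projection to $F'^\times$, where $F'$ is the fixed field of $A'$. The infinite group $\sigma(D)/A'$ acts faithfully on $F'$, so $F'$ has characteristic $p$. Its principal units are then torsion-free, so the image of $B$ is infinite. The projection $E^\times\to F'^\times$ is equivariant and preserves normalized valuations, so it yields a twisted character over $F'$. As $A/A'$ is finite, shrinking now lowers the derived length, a contradiction.

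So we may assume that $\sigma(D)\cong\mZ_p^d$ with $d\geq1$. As $D$ is finitely generated, $B$ is a finitely generated module over $\Omega=\mZ_p[[\sigma(D)]]$. We claim that it is a torsion module. This is clear if $D$ has finite rank. If $\G$ is tame, let $\Delta$ be its image under $G\to D\to E^\times\rtimes\Aut(E)$. Then $\Delta\cap B$ is a tame module over $\Lambda=\Delta/(\Delta\cap B)\subset\sigma(D)$. By the Cayley--Hamilton theorem, it is killed by a nonzero element of $\mZ\Lambda\subset\Omega$. Its closure contains $(\sigma_g-1)B$ for all $g\in D$, and the claim follows.

By Lemma~\ref{lem-torsionfree}, $d=1$. As $B$ has no $p$-torsion, it is then finitely generated over $\mZ_p$, and $B\cong\mZ_p$ by Lemma~\ref{lem-dlog}(2). So $T$ acts on $B$ through a character $\kappa\colon T\to\mZ_p^\times$. By Lemma~\ref{lem-dlog}(1), $\kappa(g)$ has finite order exactly when $\sigma_g$ does. Hence $\kappa(D)$ is open, and there are $m>0$ and $h\in Ds^m$ with $\sigma_h=1$. Put $y=c_h$, so $|y|<1$.

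Choose $g\in D$ with $\sigma_g$ of infinite order. Then $\sigma_g(y)/y=c_{ghg^{-1}h^{-1}}$ lies in $B$. As $(\sigma_g-1)B$ has finite index in $B$, we have $\sigma_g(y^n)/y^n=\sigma_g(z)/z$ for some $n>0$ and $z\in B$. Thus $\sigma_g$ fixes the non-constant element $y^n/z$, contradicting Lemma~\ref{lem-dlog}(1).
\endproof

\section{Existence of flags}\label{sec-flags}

We next show that on irreducible layers a power of $s$ commutes with an open subgroup of $D$. We use a theorem of Roseblade \cite[Theorem~D]{Roseblade}. Let $\Lambda$ be a finitely generated free abelian group with an automorphism $\alpha$, and let $\fq$ be an $\alpha$-invariant prime of $\mF_p\Lambda$ with $\Lambda\cap(1+\fq)=1$. Then $\fq$ is generated by its intersection with $\mF_p\Lambda_0$, where $\Lambda_0$ is the group of $\alpha$-periodic elements.

\begin{lemma}\label{lem-order}
Let $\alpha$ be an injective endomorphism of a finitely generated free abelian group $\Lambda$. Let $M$ be a finitely generated $\mF_p\Lambda$-module on which $\Lambda$ acts faithfully, and let $s\colon M\to M$ be $\alpha$-semilinear with finite cokernel. Assume one of the following:
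\begin{enumerate}
\item $M$ is a dense submodule of a compact module $\overline M$ on which $s$ acts as a contraction;
\item $M$ is tame.
\end{enumerate}
Then $\alpha$ has finite order.
\end{lemma}
\proof
Let $M_n$ be the largest submodule of dimension at most $n$, so that $sM_n\subset M_n$. Suppose $n=\dim M\geq1$, and write $l(\fq)$ for the length of $M$ at a prime $\fq$ of dimension $n$. The map $s$ is a homomorphism, with finite cokernel, from $M$ to its restriction of scalars along $\alpha$. Hence
$$l(\fq)\ \geq\sum_{\alpha^{-1}(\fq')=\fq}l(\fq').$$
Summing over $\fq$ shows that equality holds throughout. So $\alpha^{-1}$ permutes the primes of dimension $n$ in the support, and $s$ is injective on $M/M_{n-1}$. Then $s$ has finite cokernel on $M_{n-1}$, and we can repeat the argument. Passing to a power of $\alpha$ and $s$, we may therefore assume that $\alpha^{-1}(\fq)=\fq$ for each minimal prime $\fq$ of $M$ which is not maximal.

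Fix such a prime. Let $R=\mF_p\Lambda/\fq$, with fraction field $F$ and normalization $\widetilde R$. Let $M'$ be the quotient of $M/\fq M$ by its $R$-torsion. Then $s$ acts on $M'\neq0$ with finite cokernel. Comparing the ranks of $sM'$ and $M'$ over $\alpha(R)$ shows that $\alpha(F)=F$ and that $s$ is injective on $M'$. We claim that $\alpha$ has finite order on $R$.

In case (1), we first show that $sM'\neq M'$. Otherwise the kernel of $M\to M'$ is dense in $\overline M$, so $c\overline M\subset\fq\overline M$ for some $c\notin\fq$. As $\fq$ is minimal, $c'\fq^kM=0$ for some $k$ and some $c'\notin\fq$. Then $c'c^k$ kills $M$, which is absurd.

So the $R$-modules $s^{-k}M'\subset M'\otimes F$ increase strictly, and each contains $M'$ with finite index. Choose a basis of $M'\otimes F$ in which $M'\subset R^m$. If $\dim R\geq2$, ideals of finite index have height at least $2$. Then all $s^{-k}M'$ lie in the Noetherian module $\widetilde R^m$, which is impossible. So $F$ is a function field in one variable over a finite field, and $\Aut(F)$ is finite.

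In case (2), note that $R$ is finite over $\alpha(R)$, so $\alpha$ is an automorphism of $\widetilde R$. The group $\widetilde R^\times$ is finitely generated, so $\alpha$ restricts to an automorphism of the image of $\Lambda$. Let $\Lambda'$ be a torsion-free characteristic subgroup of finite index in this image, and $R'$ the subring it generates. Then $R'$ embeds in $M'$, so it is a tame $\Lambda'$-module. By Roseblade's theorem $R'$ is graded by $\Lambda'/\Lambda'_0$, with all components nonzero. Tameness forces $\Lambda'/\Lambda'_0$ to be finite, and the claim follows.

Passing to a further power, $\alpha$ is the identity on each ring $R$. Let $\lambda\in\Lambda$ and $\mu=\alpha(\lambda)\lambda^{-1}$. Then $\mu-1$ is nilpotent on $M$ modulo a finite submodule, so a power of $\mu$ acts trivially on $M$. Hence $\mu=1$.
\endproof

\begin{prop}\label{prop-flag}
Assume $(*)$. After shrinking, the series $(P_j)$ can be refined to a flag whose factors are irreducible layers.
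\end{prop}
\proof
We may assume that $D$ acts faithfully on $\cN$. Refine $(P_j)$ to a series of irreducible layers. By Proposition~\ref{prop-abelian}, after shrinking, the image $A$ of $D$ in the product of their automorphism groups is abelian and torsion-free. The kernel of $G\to A$ is nilpotent of finite $p$-power exponent. Let $L$ and $\Lambda$ be the kernel and image of $\G\to A$, and let $\alpha$ be conjugation by $s$ on $\Lambda$.

The $\mF_p\Lambda$-module $L/[L,L]L^p$ is finitely generated, and $s$ acts on it with finite cokernel by Lemma~\ref{lem-basic}(2). The closure of $L$ contains $[G,G]$. As $G$ is finitely generated and $N$ has finite exponent, this closure contains an open subgroup of $N$.

If $\G$ is tame, take $M=L/[L,L]L^p$. An element of $\G$ which acts trivially on $M$ has a power which centralizes $L$. By Lemma~\ref{lem-qa}, its image in $A$ is trivial. So $\Lambda$ acts faithfully, and case (2) of Lemma~\ref{lem-order} applies.

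If $D$ has finite rank, the kernel of $D\to A$ is finite. After shrinking, $D=A$ and $L\subset N$. Take $M$ to be the image of $L$ in $\fg_1$. An element of $\Lambda$ which acts trivially on $M$ acts trivially on $\fg_1$ by Lemma~\ref{lem-qa}, hence on all $\fg_j$. So case (1) of Lemma~\ref{lem-order} applies.

In both cases a power of $s$ centralizes $A$. After shrinking, $T$ acts on our layers through an abelian group, hence $\mF_p((s))$-linearly. Refine again to irreducible layers. Each is a line over the field generated by $T$ over $\mF_p((s))$.
\endproof

\section{Weights in positive characteristic}\label{sec-charp}

In this section we prove the analogue of Proposition~\ref{prop-char0}.

\begin{prop}\label{prop-charp}
The weights of the flag in Proposition~\ref{prop-flag} are global.
\end{prop}

Suppose not, and let $\xi$ be the first weight which is not global. Passing to a quotient, we may assume that its field $E$ is the last nontrivial term of the flag. Then $E\subset P_j=\fg_j$ for some $j$. We obtain a contradiction by constructing a representation if $j\leq2$, and from the Jacobi identity if $j\geq3$.

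If $j\geq3$, or if $j=2$ and $p$ is odd, the $p$-th power map $\fg_{j-1}\to\fg_j$ is additive and equivariant. Its image has only global weights, so it meets $E$ trivially. In these cases we divide by this image. Then $\fg_j$ is topologically spanned by the $j$-fold brackets of elements of $\fg_1$ in the Lie algebra $\bigoplus_i\fg_i$.

\subsection{Finite-dimensional spaces of functions}
Let $\mK$ be an algebraic closure of $E$. All functions below are continuous, with values in a finite extension of $E$. For a layer $V$, let $\cX(V)$ be the space of additive functions $V\to\mK$, with $H$ acting on the right by composition.

\begin{lemma}\label{lem-finite}
Let $F\subset\mK$ be a subfield. Let $\cX$ be an $FH$-module with a finite filtration, each of whose factors is finite-dimensional or embeds in $\cX(E')$ for a flag factor $E'$ of global weight.
\begin{enumerate}
\item A finitely generated $F\G$-submodule $\cW$ with $\cW s^{-1}\subset\cW$ is finite-dimensional over $F$, and so is $H$-invariant.
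\item A vector killed by a nonzero polynomial in $F[s]$ lies in a finite-dimensional $FH$-submodule.
\end{enumerate}
\end{lemma}
\proof
As $\G$ is finitely generated, a submodule of finite codimension in $\cW$ is again finitely generated. So by induction on the filtration, it suffices to prove (1) when $\cW\subset\cX(E')$. Let $\xi'$ be the weight of $E'$, and put
$$b=\xi'(s),\qquad R_0=F\otimes_{\mF_p}\mF_p[\xi'(\G)],\qquad R=F\otimes_{\mF_p}\mF_p[\xi'(\G),b^{-1}].$$
Since $\xi'$ is global, $R$ is a finitely generated $F$-algebra of dimension one. The $R$-module $\cW$ is finitely generated over $R_0$. So it is killed by $Q(b^{-1})$ for a monic polynomial $Q$ over $R_0$. Write $E'=k((t))$, so that $R\subset(F\otimes k)((t))$. There $b^{\deg Q}Q(b^{-1})$ is a power series with constant term $1$. Hence $Q(b^{-1})$ is not a zero divisor in $R$, and $R/Q(b^{-1})R$ is finite-dimensional. This proves (1).

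For (2), apply (1) to the $F\G$-module generated by the $\langle s\rangle$-orbit of the vector. It is stable under $s^{-1}$, because $\G s^{-1}\subset s^{-1}\G$.
\endproof

Choose an $\mF_p((s))$-linear retraction $z\colon\fg_j\to E$. It is an eigenvector of $s$. Apply Lemma~\ref{lem-finite} to the module of functions in $\cX(\fg_j)$ whose restriction to $E$ is a multiple of the inclusion. We obtain a finite-dimensional $\mK H$-module $\cZ_j\subset\cX(\fg_j)$ containing $z$, which has $\xi$ as a composition factor.

\begin{lemma}\label{lem-bracket}
Let $2\leq i\leq j$, and let $\cZ\subset\cX(\fg_i)$ be a finite-dimensional $FH$-module, for a subfield $F\subset\mK$. Then the functions $w([x,\cdot\,])$, for $w\in\cZ$ and $x\in\fg_1$, lie in the $\mK$-span of a finite-dimensional $FH$-submodule of $\cX(\fg_{i-1})$.
\end{lemma}
\proof
The group $\cG$ acts affinely on $\fg_1$, with $T$ fixing $0$. Let $M\subset\fg_1$ be the subgroup generated by the $\G$-orbit of $0$. It is a finitely generated $\mF_p\G$-module for the linear action, it is dense in the lattice $O$, and $sM\subset M$. Let $\cW$ be the $F$-span of the functions $w([x,\cdot\,])$ with $w\in\cZ$ and $x\in M$. The formula
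$$w([x,\cdot\,])\circ h=(w\circ h)([h^{-1}x,\cdot\,])$$
shows that $\cW$ is a finitely generated $F\G$-module, stable under $s^{-1}$. By Lemma~\ref{lem-finite} it is finite-dimensional and $H$-invariant. So it contains $w([x,\cdot\,])$ for all $x$ in the dense subgroup $\bigcup_n s^{-n}M$, and the claim follows by continuity.
\endproof

Starting from $\cZ_j$, we thus obtain finite-dimensional $\mK H$-modules $\cZ_i\subset\cX(\fg_i)$ such that $w([x,\cdot\,])\in\cZ_{i-1}$ for all $w\in\cZ_i$ and $x\in\fg_1$.

\subsection{The cases $j=1$ and $j=2$}
We construct a finite-dimensional, triangularizable, $H$-invariant space of functions on $\cN=\cG/T$, on which $E$ acts nontrivially. By density such a space is a continuous representation of $\cG$, and it is defined over a finite extension of $E$. Proposition~\ref{prop-linear} then gives the contradiction.

If $j=1$, take the sum of $\cZ_1$ and the constants.

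Let $j=2$. We first find a finite-dimensional $\mK H$-module $\cV\subset\cX(\fg_1)$ and a biadditive function $\beta\in\cV\otimes\cV$ such that, for $x,y\in\cN$,
\begin{equation}\label{eq-beta}
\beta(x,y)-\beta(y,x)=z([x,y]),\qquad \tbinom p2\,\beta(x,x)=z(x^p).
\end{equation}
The alternating function $z([x,y])$ lies in $\cZ_1\otimes\cZ_1$. If $p$ is odd then $x^p=1$, and we take $\cV=\cZ_1$ and $\beta(x,y)=\frac12z([x,y])$. If $p=2$, choose $\beta_0\in\cZ_1\otimes\cZ_1$ satisfying the first identity. Then $z(x^2)+\beta_0(x,x)$ is additive, so it equals $u(x)^2$ for some $u\in\cX(\fg_1)$. The function $u^2$ is killed by a nonzero polynomial in $s$, hence so is $u$. By Lemma~\ref{lem-finite} we can choose $\cV$ containing $\cZ_1$ and $u$, and we take $\beta=\beta_0+u\otimes u$.

Let $E''$ be a finite extension of $E$ containing the values of $\beta$. Give $\cN\times E''$ the product $(x,a)(y,b)=(xy,a+b+\beta(x,y))$. The graph of $z$ is a closed central subgroup. By \eqref{eq-beta} the quotient is a locally compact $\mF_p$-vector space, so it has a continuous linear retraction $r$ onto $E''$. The function $f(x)=-r(x,0)$ satisfies
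$$f(xy)=f(x)+f(y)+\beta(x,y),\qquad f|\fg_2=z.$$

Let $\cF_0$ be the space of functions $f'$ on $\cN$ such that $f'(xy)-f'(x)-f'(y)$ lies in $\cV\otimes\cV$ and $f'|\fg_2\in\cZ_2$. Then $\cF=\mK\oplus\cF_0$ is $\cG$-invariant, and $\cF_0/\cX(\fg_1)$ embeds in $\cZ_2\oplus(\cV\otimes\cV)$. So $fQ(s)\in\cX(\fg_1)$ for some nonzero polynomial $Q$.

The $\mK[s]$-module $\cX(\fg_1)$ is divisible. Indeed, it consists of tuples of sequences $(a_n)_{n\in\mZ}$ tending to $0$ as $n\to+\infty$, with $s$ acting by the shift. The equation $a_{n+1}-ca_n=a'_n$ is solved by recursion if $|c|<1$, and by $a_n=-\sum_{k\geq0}c^{-k-1}a'_{n+k}$ otherwise. So after subtracting an element of $\cX(\fg_1)$ from $f$, we have $fQ(s)=0$.

By Lemma~\ref{lem-finite}, $f$ lies in a finite-dimensional $\mK H$-submodule of $\cF$. This is triangularizable, as $\cF$ has a finite filtration on whose factors $[H,H]$ acts trivially. The group $E$ acts nontrivially on it, as $f|E$ is the inclusion.

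\subsection{The case $j\geq3$}
The eigenvalues of $s$ on each $\cX(\fg_i)$ have absolute value in $(0,1)$, so they are transcendental over $\mF_p$. Each therefore lies in a unique algebraically closed subfield $F\subset\mK$ of transcendence degree one. Grouping the generalized eigenspaces accordingly, write $\cZ_i=\bigoplus_F\cZ_i^F$ for $i=1,2$.

All weights of $\fg_1$ and $\fg_2$ are global. So by Lemma~\ref{lem-finite}(2), $\cZ_i^F$ is the $\mK$-span of a finite-dimensional $FH$-module. In particular it is $H$-invariant, and its composition factors are characters with values in $F$. By Lemma~\ref{lem-bracket} and antisymmetry,
\begin{equation}\label{eq-diagonal}
w([x,y])\in\bigoplus_F\cZ_1^F\otimes\cZ_1^F\qquad\text{for all } w\in\cZ_2 .
\end{equation}

For $w\in\cZ_j$, put $\omega(x_1,\dots,x_j)=w([x_1,\dots,x_j])$, where $x_a\in\fg_1$ and the bracket is left-normed. The map $w\mapsto\omega$ is injective and equivariant. Let $S$ be a nonempty proper subset of $\{1,\dots,j\}$. In the free Lie algebra, $[x_1,\dots,x_j]$ lies in the ideal generated by the $[x_a,x_b]$ with $a\in S$ and $b\notin S$. So it is a linear combination of left-normed brackets of all $j$ variables which begin with such a pair. The value of $w$ on such a bracket, as a function of $[x_a,x_b]$, lies in $\cZ_2$.

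Taking $S$ to be each singleton in turn shows that $\omega\in\cZ_1^{\otimes j}$. Consider its component in $\cZ_1^{F_1}\otimes\dots\otimes\cZ_1^{F_j}$, where the $F_a$ are not all equal. Taking $S=\{a\mid F_a=F_1\}$ and using \eqref{eq-diagonal}, we see that this component is zero. Thus $\cZ_j$ embeds in $\bigoplus_F(\cZ_1^F)^{\otimes j}$. So $\xi(H)$ lies in a single field $F$, and $\xi$ is global. This contradiction completes the proof of Proposition~\ref{prop-charp}.

\section{Solvable discriminant}\label{sec-proofs}

We now combine the results above.

\proof[Proof of Theorem~\ref{thm-main}]
Replace $\G$ by $\G/C_\vp$, so that $(*)$ holds. Each factor of $\cN$ in Theorem~\ref{thm-GW} is a quotient. By Propositions~\ref{prop-char0}, \ref{prop-flag} and \ref{prop-charp}, it has a flag with global weights after shrinking, and further shrinking preserves this property. Concatenating these flags gives such a flag for $\cN$.

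By Proposition~\ref{prop-supplement}, a normal subgroup $\G'\subset\G$ of finite index has a nilpotent normal subgroup $L'$ such that $L'(K\cap\G')$ has finite index. The product $L$ of the finitely many $\G$-conjugates of $L'$ is nilpotent by Fitting's theorem.
\endproof

\proof[Proof of Theorems~\ref{thm-criterion} and \ref{thm-fp}]
If $\G$ is virtually nilpotent or virtually solvable, then so are $G$ and $D$. The group $D$ is topologically finitely generated, so it has finite rank if it is virtually nilpotent. This gives $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem~\ref{thm-criterion}.

Under condition (3), or under the hypotheses of Theorem~\ref{thm-fp}, Theorem~\ref{thm-main} applies. As $K_\vp$ is finite, $\G/C_\vp$ is virtually nilpotent. The centralizer of the finite normal subgroup $C_\vp$ has finite index in $\G$, and is a central extension of a virtually nilpotent group. So $\G$ is virtually nilpotent.
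\endproof

\section{Groups of type $FP$}\label{sec-FP}

In this section we prove Theorem~\ref{thm-FP}. We do not assume that $C_\vp$ is trivial.

\begin{prop}\label{prop-FP}
If $\G$ has type $FP$, then $N$ is torsion-free.
\end{prop}
\proof
Fix a prime $p$. Let $C(G)$ be the space of locally constant functions $G\to\mF_p$, with $\G$ acting by left translations and $G$ by right translations. Let $Q_\bullet$ be a finite resolution of $\mZ$ by finitely generated projective $\mZ\G$-modules, and put $\cC={\rm Hom}_\G(Q_\bullet,C(G))$. This is a bounded complex of discrete $G$-modules. For an open subgroup $W\subset G$ with preimage $\G_W\subset\G$, Shapiro's lemma gives $H^*(\cC^W)=H^*(\G_W,\mF_p)$. The direct limit of these groups is $H^*(\cC)$.

We claim that every class in $H^*(\cC)$ has an $N$-invariant representative. Let $D'$ be an open characteristic subgroup of $D$, and put $W=ND'$. The preimage of $\vp^\ell(W)$ in $\G$ is $\vp^\ell(\G_W)$. So the direct system $H^*(\cC^{\vp^\ell(W)})$ is isomorphic to
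$$H^*(\G_W,\mF_p)\xrightarrow{\ \vp^*\ }H^*(\G_W,\mF_p)\xrightarrow{\ \vp^*\ }\cdots .$$
These spaces are finite-dimensional, so the first term maps onto the direct limit. The groups $\vp^\ell(W)$ form a neighborhood basis of the identity as $\ell$ and $D'$ vary, and the claim follows.

Choose a graded space $Z$ of $N$-invariant cocycles which maps isomorphically onto $H^*(\cC)$. Then $Z\to\cC$ is an $N$-equivariant quasi-isomorphism, where $Z$ has trivial action and zero differential, and $Z^0=\mF_p$.

Suppose that $S\subset N$ has order $p$. The hypercohomology $\mathbb H^i(S,\cC)=\mathbb H^i(S,Z)$ contains $H^i(S,\mF_p)\neq0$ for all $i\geq0$. On the other hand, $C(G)$ is a free $\mF_pS$-module. So $\mathbb H^i(S,\cC)=H^i(\cC^S)$, which vanishes for large $i$. This is a contradiction.
\endproof

\proof[Proof of Theorem~\ref{thm-FP}]
By Proposition~\ref{prop-FP} and Theorem~\ref{thm-GW}, $\cN$ is a finite product of unipotent groups $\mathbf N_p(\mQ_p)$. As $D$ acts faithfully on $\cN$, the group $G$ embeds in the product of the groups of $\mQ_p$-points of the linear algebraic groups $\mathbf N_p\rtimes\Aut(\mathbf N_p)$. Compact subgroups of $\GL_n(\mQ_p)$ have finite rank, so $D$ has finite rank.

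It also follows that $\G/C_\vp$ is linear over $\mathbb C$. If $\G$ has no non-abelian free subgroup, the Tits alternative shows that $\G/C_\vp$, and hence $D$, is virtually solvable. If $K_\vp$ is finite, Theorem~\ref{thm-criterion} then applies.
\endproof

\section{Examples}\label{sec-examples}

The factor $K_\vp$ in Theorem~\ref{thm-main} is needed as soon as $\cD_\vp$ is infinite. For $\G=\mZ[\frac12]\rtimes\mZ$, with $\mZ$ acting by powers of $2$, and $\vp(x,n)=(3x,n)$, one finds $\cD_\vp=\mZ_3^\times$, $L=\mZ[\frac12]$ and $K_\vp=\mZ$. The next two examples show the role of the hypotheses.

\subsection{A metabelian discriminant of infinite rank}\label{subsec-metabelian}
We adjoin a field automorphism to an affine group of lamplighter type, like those in \cite{NP}. This realizes a twisted character.

Let $O=\mF_p[[t]]$, and let $\sigma$ be the automorphism with $\sigma(t)=t+t^2$. For $i\in\mZ$, put $t_i=\sigma^i(t)$ and $u_i=1+t_i=t_{i+1}/t_i$. Let $U\subset O^\times$ be the group generated by the $u_i$, and $R\subset O$ the ring spanned by $U$. Each $t_i$ lies in $tU$, so $R/tR=\mF_p$. Let $\G$ be the group of maps
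$$\gamma(x)=u\,\sigma^n(x)+a,\qquad u\in U,\ n\in\mZ,\ a\in R .$$
It is solvable, and is generated by $\sigma$, $x\mapsto u_0x$ and $x\mapsto x+1$. It contains the infinite torsion group $R$, so it is not virtually nilpotent.

Let $s(x)=t\sigma(x)+1$, a bijection of $\mF_p((t))$. Then
$$s\gamma s^{-1}(x)=\sigma(u)\,t\,t_n^{-1}\bigl(\sigma^n(x)-1\bigr)+t\sigma(a)+1 .$$
So $\vp(\gamma)=s\gamma s^{-1}$ is a renormalization of index $p$, and $\G_\ell$ is the stabilizer of the ball $s^\ell(O)$. Hence $X_\vp=O$, and $K_\vp$ is the stabilizer of the point $x_0$ with $x_0=t\sigma(x_0)+1$. The group $\widehat\G_\vp$ contains all translations. So $\cD_\vp\cong\widehat\G_\vp/O$ contains a dense copy of $U\rtimes\langle\sigma\rangle$, and is metabelian.

We claim that $x_0$ is not in the field $F=\bigcup_i\mF_p(t_{-i})$. If $x_0\in\mF_p(t_{-i})$ with $i\geq1$, its defining equation gives $x_0\in\mF_p(t_{-i+1})$. So we would have $x_0\in\mF_p(t)$. Now $\sigma(x_0)$ has degree $2\deg x_0$, while $(x_0-1)/t$ has degree at most $\deg x_0$. So $x_0$ is constant, which is impossible.

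Suppose $\gamma(x_0)=x_0$, where we may assume $n\geq0$. As $\sigma^n(x_0)\in(t_0\cdots t_{n-1})^{-1}x_0+F$, the claim gives $u=t_0\cdots t_{n-1}$. Since $u$ is a unit of $O$, we get $n=0$, $u=1$ and $a=0$. Thus $K_\vp$ is trivial, and $\G$ is strongly scale-invariant.

\subsection{A non-solvable discriminant of finite rank}\label{subsec-rips}
Let $Q=\langle a,b\mid bab^{-1}=a^2\rangle$. By the linear Rips construction of Haglund and Wise \cite{HW}, there is a torsion-free hyperbolic subgroup of some $\GL_n(\mZ)$ which maps onto $Q$ with finitely generated kernel $P$. Let $\Lambda$ be the preimage of $\langle a\rangle$, and $g$ a lift of $b$. Set
$$\G=\mZ^n\rtimes\Lambda,\qquad \vp(v,\lambda)=(3gv,\,g\lambda g^{-1}).$$
Then $X_\vp=\mZ_3^n\times\mZ_2$, the action is faithful, $K_\vp=P$, and $\cD_\vp\subset\GL_n(\mZ_3)$ has finite rank. As a non-cyclic subgroup of a torsion-free hyperbolic group, $\Lambda$ has no nontrivial nilpotent normal subgroup. So for every nilpotent normal subgroup $L\subset\G$, the group $LK_\vp$ lies in $\mZ^n\rtimes P$, which has infinite index.

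\section{Problems}\label{sec-problems}

In Section~\ref{subsec-rips} the group $K_\vp$ is infinite, so that example leaves the following question open.

\begin{prob}
Suppose that $K_\vp$ is finite and $\cD_\vp$ has finite rank. Is $\G$ virtually nilpotent?
\end{prob}

By Theorem~\ref{thm-FP}, a positive answer would settle the question of Nekrashevych and Pete for the fundamental groups of closed aspherical manifolds.

By Theorem~\ref{thm-fp}, no solvable example like that of Section~\ref{subsec-metabelian} is finitely presented. Our proof rests on the theorem of Bieri and Strebel, which requires the absence of free subgroups.

\begin{prob}
Is every finitely presented strongly scale-invariant group virtually nilpotent?
\end{prob}

\end{document}
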